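\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,natbib}
\renewcommand{\cite}{\citet}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\bd{\mathbf d}
\def\bM{\mathbf M}
\def\bone{\mathbf 1}
\def\wh{\widehat}
\def\wt{\widetilde}

\begin{document}

\title{Fluctuations of crowded Brownian spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-dimensional Brownian ``particles'' of length $\eps$ driven through the unit interval. For constant influx, we show that the mass approaches the profile found by Burdzy, Pal and Swanson at the optimal rate $\sqrt\eps$, that the profile is visible down to the optimal scale $\eps\log(1/\eps)$, and that the fluctuations are Gaussian. We also prove two conjectures of these authors. In the stationary regime, a tagged particle fluctuates locally like fractional Brownian motion with Hurst index $1/4$, and the profile is the same when the particles leaving the interval are fed back into it.
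\end{abstract}

\maketitle

\section{Introduction}

This article is about one-dimensional hard Brownian spheres, or \textit{rods}, that carry a current through $[0,1]$. The rods have length $\eps$ and diffusion coefficient $\sigma^2$. They are pushed in at $0$ with speed $a$ and removed at $1$. \citet[Theorem 3.1]{BPS} showed that, for large times and small $\eps$, the density of mass in a fixed interval lies with probability close to one between the values of
\begin{equation}\label{eq:rho}
\rho(x)=\frac{1-x}{1-x+\kappa},\qquad \kappa=\frac{\sigma^2}{2a},
\end{equation}
at the endpoints, up to a fixed error. Their system starts empty, and their theorem gives no rate. We will determine the size of the error and its limit law, and we will prove two of their conjectures.

Colliding Brownian particles are best understood on the whole line. One line of work, which goes back to \cite{H} and \cite{DGL}, shows that a tagged point particle has Gaussian fluctuations of order $t^{1/4}$. \cite{Sw} found the same local behavior for quantiles of independent Brownian motions. Another line concerns rods of positive length. Their hydrodynamic limit is due to \cite{R} and their large deviations to \cite{GNP}. See \cite{J} for recent calculations in the physics literature.

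When rods enter and leave, cutting out their lengths produces point particles with a free boundary. \cite{B} proved the hydrodynamic limit, on bounded time intervals, for a lattice version of our first model. The limit is a Stefan problem, as in the work of \cite{GQ} on internal diffusion limited aggregation. Related systems are treated in the book by \cite{CDGP}. The closest fluctuation results known to us are those of \cite{BFH}. They prove Gaussian tail bounds and a central limit theorem for a boundary that advances into the gas, on bounded time intervals and under a weak feedback assumption. Our boundary recedes when it is hit, our estimates are uniform in time, and $a$ and $\sigma$ are arbitrary.

We consider the two models called (C) and (R) in \cite{BPS}. In (C) the influx is constant. Section~\ref{sec:C} contains sharp estimates for its density, for all initial configurations. Section~\ref{sec:clt} identifies the fluctuations and proves the tagged particle conjecture \citep[Remark 4.4]{BPS} in the stationary regime. In (R), a rod that reaches $1$ jumps to $0$. Section~\ref{sec:R} shows that its profile is again \eqref{eq:rho}, as conjectured in \citet[Remark 4.1]{BPS}. Optimality and the remaining questions are discussed in Section~\ref{sec:disc}.

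Several ideas are borrowed. The reduction to point particles is used by \cite{R} and \cite{BPS}, and the comparison with particles killed at a fixed level comes from the latter paper. Comparisons of tail functions appear in \cite{CDGP} and deterministic barriers in \cite{BFH}. Adding Lebesgue measure to the empirical measure, as we do in Section~\ref{sec:clt}, is the device of \cite{GQ} and \cite{B}.

\section{Constant influx}\label{sec:C}

Informally, model (C) runs as follows. Rods slide into $[0,1]$ from the left at speed $a$. A rod that is completely inside moves as a Brownian motion and reflects from its neighbors. It disappears when its right end touches $1$.

We give the formal construction in a form that covers all the systems we need. A \textit{gas} has a nondecreasing \textit{wall} $\Lambda_t$ and a \textit{barrier} $\beta_t>\Lambda_t$. Its point particles are driven by independent Brownian motions with variance $\sigma^2$ per unit time, and are reflected upward at the wall. If the wall jumps, it carries along the particles it overtakes. A particle is born at the wall whenever the wall reaches a multiple of $\eps$, and dies when it hits the barrier. Let $N_t$ be the number of live particles and
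\begin{gather*}
\theta_t=\Lambda_t-\eps\lfloor\Lambda_t/\eps\rfloor,\qquad K_t=\Lambda_t-\theta_t-\eps N_t,\\
H_t(w)=K_t+\eps\,\#\{\text{live particles in }(w,\infty)\}.
\end{gather*}
Thus $K$ grows by $\eps$ at each death and is otherwise constant. Let $\mu_t$ be the measure that puts mass $\eps$ at the distance of each live particle from the wall. We label the live particles from right to left by $k=K_t/\eps+1,\dots,\lfloor\Lambda_t/\eps\rfloor$ and call their positions $Y^k_t$. We put $Y^k_t=+\infty$ for smaller $k$ and $Y^k_t=-\infty$ for larger $k$. Then $H_t(w)\ge k\eps$ if and only if $Y^k_t>w$.

Model (C) is the gas with $\Lambda_t=at$ and $\beta_t=1+K_t$. Its rods are
\begin{equation}\label{eq:rods}
I^k_t=(Y^k_t-k\eps,\ Y^k_t-(k-1)\eps),
\end{equation}
and the entering rod covers $[0,\theta_t)$. This is the construction of \citet[Section 3]{BPS}, with $at$ added to all point positions. We allow any initial configuration of disjoint rods.

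Let $m_t(x)$ be the covered length in $[0,x]$, let $m(x)=\int_0^x\rho$, and let $\bd_t(I)$ be the covered fraction of an interval $I$. We write $D=\sigma^2/2$ and $L=\log(1/\eps)$, and assume that $\eps\le1/2$. Positive constants $C,c$ may change from line to line. They never depend on $\eps$ or on the initial configuration.

\begin{theorem}\label{th:rate}
There exist $C$ and $c$, depending only on $a$ and $\sigma$, such that for every initial configuration, $\eta\in(0,1]$ and $t\ge C\log(2/\eta)$,
\[
P\Big(\sup_{0\le x\le1}|m_t(x)-m(x)|>\eta\Big)\le Ce^{-c\eta^2/\eps}.
\]
\end{theorem}

\begin{theorem}\label{th:local}
For every $q>0$ there exist $C$ and $\eps_0>0$ such that for $\eps<\eps_0$, every initial configuration and $t_0\ge CL$, with probability at least $1-\eps^q$,
\begin{equation}\label{eq:local}
\Big|\bd_t(I)-\frac1{|I|}\int_I\rho\Big|\le C\sqrt{\frac{\eps L}{|I|}}
\end{equation}
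for all $t\in[t_0,t_0+1/\eps]$ and all intervals $I\subset[0,1]$.
\end{theorem}

In words, after a time of order $L$ the mass is within order $\sqrt\eps$ of its profile, and the profile is seen in every interval much longer than $\eps L$. Since $\rho$ is decreasing, either theorem implies Theorem 3.1 of \cite{BPS}.

We will say that an estimate holds \textit{with high probability} if, for each $q$, its constants can be chosen so that it fails with probability at most $\eps^q$ for small $\eps$.

A \textit{free gas} with speed $a'$ and width $v$ has $\Lambda_t=a't+\mathrm{const}$ and $\beta_t=\Lambda_t+v$, and has been running since time $-\infty$. Its particles are independent. With $\kappa'=D/a'$, let
\begin{gather*}
u_{a',v}(z)=(e^{(v-z)/\kappa'}-1)\bone_{[0,v]}(z),\qquad U_{a',v}(z)=\int_{-\infty}^z u_{a',v},\\
F(a',v)=v+U_{a',v}(v)=\kappa'(e^{v/\kappa'}-1).
\end{gather*}
Both partial derivatives of $F$ are positive. Let $\ell=\kappa\log(1+1/\kappa)$ and $b=1-\ell$, so that $F(a,\ell)=1$. We drop the subscripts of $u$ and $U$ when $(a',v)=(a,\ell)$.

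Let $x_*(z)=z+U(z)$ for $z\ge0$, and let $z_*$ be its inverse. We have $u(z)=(1-x_*(z))/\kappa$ on $[0,\ell]$. Hence $z_*'=1-\rho$ and $z_*(x)=x-m(x)$ on $[0,1]$, and $m(1)=b$.

The random counterpart of $z_*$ is the vacant length $z_t(x)=x-m_t(x)$. Let $\xi_t(z)=\theta_t+\mu_t([0,z])-U(z)$ for $z\ge0$, with $\xi_t(0-)=0$. It follows from \eqref{eq:rods} that $\xi_t(z-)\le x-x_*(z)\le\xi_t(z)$ when $z=z_t(x)$. Since $x_*'\ge1$,
\begin{equation}\label{eq:phys}
|m_t(x)-m(x)|=|z_t(x)-z_*(x)|\le\sup_z|\xi_t(z)|.
\end{equation}
Finally, define the traveling waves
\[
\Phi^\alpha_t(w)=at+\alpha-U(w-at-\alpha).
\]
They increase in $\alpha$ at a rate between $1$ and $1+1/\kappa$. If $\Lambda_t=at+\alpha$, then $\xi_t(z)=(\Phi^\alpha_t-H_t)(\Lambda_t+z)$.

\begin{lemma}\label{lem:free}
Consider a free gas with $(a',v)$ in a fixed compact subset of $(0,\infty)^2$.

(i) Fix $T$. For every $t$ and $\eta\in(0,1]$, each of the quantities
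\[
\sup_z|\mu_t([0,z])-U_{a',v}(z)|,\qquad \sup_{t\le r\le t+T}|\eps N_r-U_{a',v}(v)|
\]
exceeds $\eta$ with probability at most $Ce^{-c\eta^2/\eps}$.

(ii) With high probability, for all $t$ in a given interval of length $1/\eps$ and all intervals $J$,
\begin{equation}\label{eq:count}
\Big|\mu_t(J)-\int_Ju_{a',v}\Big|\le C\big(\sqrt{\eps L|J|}+\eps L\big).
\end{equation}
\end{lemma}

\begin{proof}
The distance of a particle from the wall is a reflected Brownian motion with drift $-a'$, started at $0$ and killed at $v$. Its Green function solves $Dg'+a'g=-1$ with $g(v)=0$, so it equals $u_{a',v}/a'$. The probability that a particle of age $r$ is alive and within $z$ of the wall is nonincreasing in $r$. This follows from the Markov property, because a path started at $0$ stays below any other path driven by the same noise. So $E\mu_t([0,z])$ is a Riemann sum of a monotone function, and it differs from $U_{a',v}(z)$ by at most $\eps$.

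Let $S(y)=\sum_k\bone_{\{\zeta_k>y\}}$, where the $\zeta_k$ are independent and $ES(0)\le C/\eps$. Symmetrize with random signs and condition on the $\zeta_k$. The supremum over $y\ge0$ becomes the maximum modulus of a simple random walk with $S(0)$ steps. By L\'evy's inequality, for $0<\lambda\le1$,
\[
E\exp\Big(\lambda\sup_{y\ge0}|S(y)-ES(y)|\Big)\le4Ee^{2\lambda^2S(0)}\le4e^{C\lambda^2/\eps}.
\]
Take $\lambda=c\eta$. For the first quantity in (i), let $\zeta_k$ be $1$ plus the distance from the wall for a live particle, and $0$ for a dead one. For the second, let $t+\zeta_k$ be the death times of the particles born before $t+T$, and note that birth times are deterministic. The error $\eps$ in the mean can be absorbed into the constants.

Bernstein's inequality and a union bound give \eqref{eq:count} for $t\in\eps^3\Z$ and for $J$ with endpoints in $\eps\Z$. Between consecutive grid times at most one particle is born, and with high probability no particle changes its distance from the wall by more than $\eps$. Enlarging and shrinking $J\cap[0,v]$ by $O(\eps)$ proves (ii).
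\end{proof}

\begin{lemma}\label{lem:comp}
A gas with barrier $1+K_t$ and a free gas, marked by hats, can be coupled from time $t$ on so that the following holds a.s. If $H_t\le\wh H_t$, and if $\Lambda\le\wh\Lambda$ and $\wh\beta<1+\wh K$ on $[t,t+T]$, then $H\le\wh H$ on $[t,t+T]$. The same is true with all four inequalities reversed.
\end{lemma}

\begin{proof}
Take independent Brownian motions $B^k$, $k\in\Z$. After time $t$, and after every birth or death in either gas, drive the particles that currently have label $k$ by $B^k$ until the next such event. Drivers are reassigned only at stopping times, so each gas has the correct law.

The inequality $H\le\wh H$ means that $Y^k\le\wh Y^k$ for all $k$. Motion between events preserves it, because paths with the same driver and ordered walls stay ordered. Births and jumps of the wall preserve it, because $\Lambda\le\wh\Lambda$. A death preserves it unless it makes $K>\wh K$. Suppose that this first happens at time $r$, and let $k=K_r/\eps$. Then $K_{r-}=\wh K_r$, so
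\[
1+\wh K_r=1+K_{r-}=Y^k_{r-}\le\wh Y^k_{r-}\le\wh\beta_r,
\]
which is a contradiction. In the reversed case, let $r$ be the first time when $\wh K_r>K_r$, and let $k=\wh K_r/\eps$. Then $\wh\beta_r=\wh Y^k_{r-}\le Y^k_{r-}\le1+K_r\le1+\wh K_r$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Let $e_t$ be the least $\eta\ge0$ such that $\Phi^{-\eta}_t\le H_t\le\Phi^\eta_t$. Both $H_t$ and $\Phi^0_t$ take values in $[at-1,at]$, so $e_t\le1$. We claim that there is a $T$ such that, for every $\eta\le1$ and every state at time $t$ with $e_t\le\eta$,
\begin{equation}\label{eq:step}
P(e_{t+T}>3\eta/4)\le Ce^{-c\eta^2/\eps}.
\end{equation}

The idea is to use a free gas that starts ahead of our gas but moves more slowly. For small $\gamma>0$, let $a'=a-\gamma\eta$ and define $v$ by $F(a',v)=1-\gamma\eta$. Then $\sup|U_{a',v}-U|\le C_0\gamma\eta$, where $C_0$ does not depend on $\gamma$ or $\eta$. Fix $\gamma$ with $(C_0+1)\gamma\le1/8$ and put $T=1/(2\gamma)$. We may assume that $\eps<\gamma\eta/2$, since otherwise \eqref{eq:step} holds with a large $C$. Take the free gas with width $v$ and wall
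\[
\wh\Lambda_r=ar+\alpha(r),\qquad\alpha(r)=9\eta/8-\gamma\eta(r-t).
\]
Outside an event of probability $Ce^{-c\eta^2/\eps}$, the deviations in Lemma~\ref{lem:free}(i) are at most $\gamma\eta/2$. Then $|\wh H_r-\Phi^{\alpha(r)}_r|\le\eta/8$ for $r=t$ and $r=t+T$. Moreover, on $[t,t+T]$ we have $\wh\Lambda\ge\Lambda$ and
\[
\wh\beta-\wh K=v+\wh\theta+\eps\wh N<F(a',v)+\gamma\eta=1.
\]
Since $H_t\le\Phi^\eta_t\le\wh H_t$, Lemma~\ref{lem:comp} gives $H_{t+T}\le\wh H_{t+T}\le\Phi^{3\eta/4}_{t+T}$. For the lower bound, use $a'=a+\gamma\eta$, $F(a',v)=1+\gamma\eta$ and the wall $ar-\alpha(r)$. Then $\wh\Lambda\le\Lambda$ and $\wh\beta-\wh K\ge1+\gamma\eta/2$, so the reversed comparison applies. This proves \eqref{eq:step}.

Let $j$ be the least integer with $(3/4)^j\le\eta$, and let $t\ge jT$. Apply \eqref{eq:step} on the last $j$ intervals of length $T$ before $t$, at the levels $1,3/4,\dots,(3/4)^{j-1}$. For $\eta^2\ge\eps$ we obtain
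\begin{equation}\label{eq:e}
P(e_t>\eta)\le C\sum_{i\ge0}\exp\big(-c(4/3)^{2i}\eta^2/\eps\big)\le Ce^{-c\eta^2/\eps}.
\end{equation}
For $\eta^2<\eps$ the final bound is trivial. The theorem follows from \eqref{eq:phys}, because $\sup|\xi_t|\le(1+1/\kappa)e_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $s_t=\beta_t-\Lambda_t=z_t(1)$, $\delta=C\sqrt{\eps L}$ and $t_1=C_1L$. Apply Theorem~\ref{th:rate} at times in $\eps\Z$ and use the monotonicity of $K$. If $t_0-t_1\ge CL$, then with high probability $|s_r-\ell|<\delta$ for all $r\in[t_0-t_1,t_0+1/\eps]$.

Now let every particle keep its own path, continued after its death. Use the paths born after $t_0-t_1$ to build two free gases with wall $at$ and widths $\ell\pm\delta$. Denote their measures by $\mu^\pm_t$. At time $t_0-t_1$ the three gases contain $O(1/\eps)$ particles, with high probability. Each of them survives until $t_0$ with probability at most $Ce^{-ct_1}$. So if $C_1$ is large then, with high probability,
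\begin{equation}\label{eq:sandwich}
\mu^-_t\le\mu_t\le\mu^+_t,\qquad t\in[t_0,t_0+1/\eps].
\end{equation}
Since $|u_{a,\ell\pm\delta}-u|\le C\delta$, it follows that \eqref{eq:count} holds for $\mu_t$ and $u$. In particular, $\sup|\xi_t|\le C\delta$.

Let $I=[x_1,x_2]$. We may assume that $|I|\ge\eps L$, since \eqref{eq:local} is trivial otherwise. Let $J=[z_t(x_1),z_t(x_2)]$ and $R=\sqrt{\eps L|I|}$. The covered length $|I|-|J|$ lies between the $\mu_t$-measure of the interior of $J$ and $\mu_t(J)+\eps$. Hence the interval $I'=x_*(J)$ has length $|J|+\int_Ju=|I|+O(R)$. By \eqref{eq:phys}, its endpoints are within $C\delta$ of those of $I$. As $z_*'$ is bounded and Lipschitz,
\[
|J|=\int_{I'}z_*'=\int_I(1-\rho)+O(R+\delta|I|).
\]
This is \eqref{eq:local}, because $\delta|I|\le CR$.
\end{proof}

\section{Gaussian fluctuations and the tagged particle}\label{sec:clt}

We stay with model (C). The limit of its fluctuations will be the stationary solution of
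\[
\partial_t\Xi=\mathcal L\Xi+\sigma\sqrt\rho\,\dot{\mathcal W},\qquad
\mathcal L=D\,\partial_x(1-\rho)^{-2}\partial_x,
\]
with a Dirichlet condition at $0$ and a Neumann condition at $1$. Here $\mathcal W$ is space-time white noise. Formally, let $p_r(x,y)$ be the heat kernel of $\mathcal L$ with these boundary conditions, and define
\begin{equation}\label{eq:Xi}
\Xi_t(x)=\sigma\int_{-\infty}^t\int_0^1p_{t-r}(x,y)\sqrt{\rho(y)}\,\mathcal W(dy,dr).
\end{equation}

The substitution $x=x_*(z)$ turns $\mathcal L$ into $\A=D\partial_z^2-a\partial_z$ on $[0,\ell]$, and $dx$ into $(1+u)\,dz$. So the orthonormal eigenfunctions of $\mathcal L$ are $\psi_j=\phi_j\circ z_*$, with eigenvalues $-\lambda_j$, where
\[
\phi_j(z)=c_je^{z/(2\kappa)}\sin(\omega_jz),\qquad\lambda_j=D\omega_j^2+\frac a{4\kappa}.
\]
Here $c_j>0$, and $\omega_j\ell\in((j-\frac12)\pi,j\pi)$ is determined by $\phi_j'(\ell)=0$. We use this formula for $\phi_j$ on all of $[0,1]$. Note that $\lambda_j\asymp j^2$ and $|\phi_j^{(i)}|\le Cj^i$ for $i\le2$.

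Replacing $\rho$ by $1$ in \eqref{eq:Xi} increases all variances. It also makes the coefficients of the $\psi_j$ independent Ornstein--Uhlenbeck processes with variances $\sigma^2/(2\lambda_j)$. Summing over $j$ gives
\begin{equation}\label{eq:holder}
E(\Xi_t(x)-\Xi_{t'}(x'))^2\le C(|x-x'|+|t-t'|^{1/2}).
\end{equation}
Thus $\Xi$ has a continuous version that vanishes at $x=0$ and is $1/3$-H\"older in $x$, locally uniformly in $t$.

\begin{theorem}\label{th:clt}
There is a constant $C_*$, depending only on $a$ and $\sigma$, such that for any initial configurations, any $t_\eps\ge C_*L$ and any $T$, the fields
\[
\Xi^\eps_t(x)=\eps^{-1/2}\big(m_{t_\eps+t}(x)-m(x)\big)
\]
converge in distribution to $\Xi$ as $\eps\to0$, in the uniform norm on $[0,T]\times[0,1]$.
\end{theorem}

Next we follow a single rod. Let $X^k_t$ be the center of $I^k_t$. This rod starts to diffuse at time $k\eps/a$. Define $\chi(t)$ for $0\le t<b/a$ by $m(\chi(t))=at$, so that $\chi'=a/\rho(\chi)$.

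\begin{theorem}\label{th:tag}
Suppose that $k=k(\eps)$ satisfies $t_\eps:=k\eps/a\ge C_*L$.

(i) For $T<b/a$, the process $\eps^{-1/2}(X^k_{t_\eps+t}-\chi(t))$ converges in distribution, in the uniform norm on $[0,T]$, to the centered Gaussian process
\[
G_t=-\frac{\Xi_t(\chi(t))}{\rho(\chi(t))}.
\]

(ii) Fix $t\in(0,b/a)$. As $\tau\downarrow0$, the process $\tau^{-1/4}(G_{t+\tau r}-G_t)$, $0\le r\le1$, converges in distribution to the fractional Brownian motion $\mathcal B$ with $\mathcal B_0=0$ and
\[
E(\mathcal B_r-\mathcal B_{r'})^2=\sqrt{\frac2\pi}\;\frac{\sigma\kappa}{1-\chi(t)}\;|r-r'|^{1/2}.
\]
\end{theorem}

So a tagged rod moves deterministically to first order, and its fluctuations have the local scaling $\Delta x=(\Delta t)^{1/4}$ conjectured by \cite{BPS}.

\begin{proof}[Proof of Theorem \ref{th:clt}]
Choose $C_*$ so that Theorem~\ref{th:local}, with $q=1$, applies on $[t_\eps-L,t_\eps+T]$. We work on this time interval and on the event that \eqref{eq:local} holds. In particular, $|z_t-z_*|\le\delta:=C\sqrt{\eps L}$.

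\textit{Step 1. Reduction to few modes.} Let $j_*=\lceil L^4\rceil$ and
\[
\Pi g=\sum_{j\le j_*}e^{-\lambda_j/j_*}\langle g,\psi_j\rangle\psi_j.
\]
Suppose that $g(0)=0$ and that $g$ is $h$-H\"older with constant $A$. The diffusion generated by $\mathcal L$, stopped at $0$, has mean displacement at most $C\sqrt r$ at time $r$. So its semigroup at time $1/j_*$ changes $g$ by at most $CAj_*^{-h/2}$. The modes $j>j_*$ contribute at most $CAe^{-cj_*}$ at that time. Hence $\|\Pi g-g\|_\infty\le CAj_*^{-h/2}$.

By \eqref{eq:local}, this applies to $\Xi^\eps_t$ with $h=1/2$ and $A=C\sqrt L$. It applies to $\Xi_t$ with $h=1/3$. In both cases the error tends to $0$, uniformly in $t\le T$. It is therefore enough to find a coupling in which
\begin{equation}\label{eq:modes}
\sum_{j\le j_*}\sup_{0\le t\le T}|\langle\Xi^\eps_t-\Xi_t,\psi_j\rangle|\to0\quad\text{in probability.}
\end{equation}

\textit{Step 2. The equation for one mode.} Let $f_j(z)=\int_0^z\phi_j$. Then $f_j(0)=f_j'(0)=0$ and $\A f_j=-\lambda_jf_j+D\phi_j'(0)$. Recall that $s_t=z_t(1)$ and define
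\begin{align*}
Q^j_t&=\int_0^1\big(f_j(z_t(x))-f_j(z_*(x))\big)\,dx\\
&=\int f_j\,d\mu_t+\int_0^{s_t}f_j-\int_0^\ell f_j\,(1+u).
\end{align*}
Taylor's formula gives
\begin{equation}\label{eq:taylor}
Q^j_{t_\eps+t}=-\sqrt\eps\,\langle\Xi^\eps_t,\psi_j\rangle+O(j\delta^2).
\end{equation}

We apply It\^o's formula to the second expression for $Q^j$. Births and reflections contribute nothing. At a death, $s$ jumps by $\eps$ and $Q^j$ jumps by
\[
\int_{s_{t-}}^{s_{t-}+\eps}\big(f_j(z)-f_j(s_{t-})\big)\,dz=O(\eps^2).
\]
Between deaths $ds_t=-a\,dt$, so the drift of $Q^j$ is
\[
\int\A f_j\,d\mu_t-af_j(s_t)=\int\A f_j\,d\mu_t+\int_0^{s_t}\A f_j-D\phi_j(s_t).
\]
We have $\mu_t([0,1])+s_t=1-\theta_t$, $\int_0^\ell(1+u)=1$ and $\int_0^\ell(\A f_j)(1+u)=D\phi_j(\ell)$. Therefore
\begin{equation}\label{eq:Q}
dQ^j_t=-\lambda_jQ^j_t\,dt-D\big(\phi_j(s_t)-\phi_j(\ell)+\theta_t\phi_j'(0)\big)\,dt+dM^j_t+\text{jumps},
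\end{equation}
where the $M^j$ are continuous martingales with
\[
d\langle M^i,M^j\rangle_t=\eps\sigma^2\Gamma^{ij}_t\,dt,\qquad\Gamma^{ij}_t=\int\phi_i\phi_j\,d\mu_t.
\]
Since $\phi_j'(\ell)=0$, the free boundary enters \eqref{eq:Q} only to second order, and the middle term is $O(j^2\delta^2)\,dt$. There are $O(L/\eps)$ deaths in our time interval. So the middle term and the jumps have total variation $O(\eps L^{10})$ for each $j\le j_*$.

\textit{Step 3. The noise.} Let $\Gamma^{ij}=\int_0^1\psi_i\psi_j\rho$. We can write $\Gamma^{ij}_t=\int(\phi_i\phi_j)(z_t(x))\,dm_t(x)$. Replacing $z_t$ by $z_*$ and integrating by parts gives $|\Gamma^{ij}_t-\Gamma^{ij}|\le Cj_*\delta$ for $i,j\le j_*$.

On an enlarged probability space there is a standard $j_*$-dimensional Brownian motion $\mathbf B$ with $dM=-\sqrt\eps\,\sigma\Gamma_t^{1/2}d\mathbf B$. We extend $\mathbf B$ independently to all earlier times. For positive semidefinite matrices, $\|\Gamma_t^{1/2}-\Gamma^{1/2}\|^2\le\|\Gamma_t-\Gamma\|$ in operator norm \citep[Theorem X.1.1]{Bh}. Stop at the first time when \eqref{eq:local} fails and use Doob's inequality. It shows that the increments of $M$ and of $-\sqrt\eps\,\sigma\Gamma^{1/2}\mathbf B$ over our time interval differ by at most $\eps^{2/3}$, with probability tending to one.

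By \eqref{eq:Xi}, the processes
\[
\sigma\int_{-\infty}^{t_\eps+t}e^{-\lambda_j(t_\eps+t-r)}\,d(\Gamma^{1/2}\mathbf B_r)^j,\qquad j\le j_*,
\]
have the same joint law as $\langle\Xi_t,\psi_j\rangle$, $j\le j_*$. We couple by identifying them. Now solve the linear equation \eqref{eq:Q} from time $t_\eps-L$, integrate the difference of the noises by parts, and use \eqref{eq:taylor}. The initial values are damped by $e^{-\lambda_1L}=\eps^{\lambda_1}$. With probability tending to one, each term of \eqref{eq:modes} is thus at most $C(\eps^{1/6}+\eps^{\lambda_1}L^{10})$. There are only $j_*$ terms, so \eqref{eq:modes} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tag}]
(i) The rod is present at time $t_\eps+t$ if and only if $m_{t_\eps+t}(1)\ge at+\eps$. By Theorem~\ref{th:clt}, this holds for all $t\le T$ with probability tending to one. The covered length to the left of its center $X=X^k_{t_\eps+t}$ is then $at+\eps/2$, so
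\[
m(X)-m(\chi(t))=-\sqrt\eps\,\Xi^\eps_t(X)+\eps/2.
\]
The function $m$ is smooth and strictly increasing, and $m'=\rho$ is positive on $[0,\chi(T)]$. So (i) follows from Theorem~\ref{th:clt} and the continuity of $\Xi$.

(ii) Let $x=\chi(t)$. By \eqref{eq:holder}, the rescaled processes are tight. Also by \eqref{eq:holder}, replacing $\chi(t+\tau r)$ by $x$ in $G_{t+\tau r}$ causes an error of variance $O(\tau)$, which is negligible. As $\Xi$ is Gaussian and stationary in time, it remains to find the asymptotics of
\[
V(\tau)=E(\Xi_\tau(x)-\Xi_0(x))^2=\sigma^2\int_{-\tau}^\infty\int_0^1\big(p_{r+\tau}(x,y)-p_r(x,y)\big)^2\rho(y)\,dy\,dr,
\]
where $p_r=0$ for $r\le0$. With $1$ in place of $\rho$, the right side equals
\[
\sigma^2\sum_j\psi_j(x)^2\,\frac{1-e^{-\lambda_j\tau}}{\lambda_j}=\sigma^2\int_0^\tau p_r(x,x)\,dr\sim\sigma(1-\rho(x))\sqrt{\frac{2\tau}\pi}.
\]
Here we used $p_r(x,x)\sim(1-\rho(x))/\sqrt{2\pi\sigma^2r}$, which is the short time behavior of Brownian motion in the variable $z$. For $|y-x|\ge\gamma>0$, standard heat kernel bounds give $|\partial_rp_r(x,y)|\le C_\gamma e^{-cr}$, so such $y$ contribute $O(\tau^2)$. Letting $\gamma\to0$, we obtain $V(\tau)\sim\sigma\rho(x)(1-\rho(x))\sqrt{2\tau/\pi}$. Finally, divide by $\rho(x)^2$ and note that $(1-\rho)/\rho=\kappa/(1-x)$.
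\end{proof}

\section{Random influx}\label{sec:R}

Model (R) has a fixed number $n$ of rods, with $n\eps=b\in(0,1)$. A rod that touches $1$ jumps to $(0,\eps)$. \cite{BPS} do not specify how room is made for it. We move the other rods to the right by the least amount that avoids overlaps. This is the rule of \cite{B}, and it is also how rods make room in model (C).

Formally, model (R) is the gas with $\Lambda_t=K_t+b$ and $\beta_t=1+K_t$, and with rods \eqref{eq:rods}. Between its birth and its death, the driver of a particle must have an increment of at least $1-b$, so jumps do not accumulate. The speed $a$ is no longer a parameter. We define it by $\int_0^1\rho=b$, that is, by $\kappa\log(1+1/\kappa)=1-b$. This equation has a unique solution, and we keep the notation of Section~\ref{sec:C}.

\begin{theorem}\label{th:R}
For all $\sigma,q>0$ and $b\in(0,1)$ there exist $C$ and $n_0$ such that for $n\ge n_0$, every initial configuration and $t\ge CL$, with probability at least $1-\eps^q$,
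\[
\sup_{0\le x\le1}|m_t(x)-m(x)|+\sup_{0\le r\le1}|K_{t+r}-K_t-ar|\le C\sqrt{\eps L}.
\]
\end{theorem}

In particular, the density under any stationary distribution converges to $\rho$, and rods jump at the nearly constant rate $a/\eps$.

The new difficulty is that nothing pins the wall, so the gas can approach any of the waves $\Phi^\alpha$. Let
\[
\Theta_t=\Lambda_t-at,\quad\overline\alpha_t=\inf\{\alpha:H_t\le\Phi^\alpha_t\},\quad\underline\alpha_t=\sup\{\alpha:H_t\ge\Phi^\alpha_t\},
\]
and let $o_t=\overline\alpha_t-\underline\alpha_t$. Letting $w\to\infty$ shows that $\underline\alpha_t\le\Theta_t\le\overline\alpha_t$. Also $o_t\le2$, because $|H_t-\Phi_t^{\Theta_t}|\le b$. We will show that the oscillation $o_t$ contracts, using a mean value inequality for $H$ and for
\[
\wt H_t(w)=H_t(w)+(w-1-K_t+\eps)^+.
\]

Fix an initial configuration, a time $t\in(0,2]$, and numbers $z_0<w-at<z_1$. The \textit{strip} $(z_0,z_1)$ is the set of $(r,y)$ with $z_0<y-ar<z_1$. Let $V$ be a Brownian motion with variance $\sigma^2$, started at $w$ and independent of the gas. Let $\tau$ be the minimum of $t$ and the first time $r$ at which $(t-r,V_r)$ leaves the strip. For a function $f_r(y)$, let $\bM f$ be the average of $f_{t-\tau}(V_\tau)$ over $V$ alone. The wave $\Phi^\alpha$ solves $\partial_r\Phi=D\partial_y^2\Phi$ in the strip $(\alpha,\alpha+\ell)$. So $\bM\Phi^\alpha=\Phi^\alpha_t(w)$ whenever $(z_0,z_1)\subset(\alpha,\alpha+\ell)$.

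\begin{lemma}\label{lem:mean}
Let $\delta\in(0,1]$. Outside an event of probability $2e^{-c\delta^2/\eps}$, the following hold whenever $\Theta_2\le\Theta_0+3$.

(i) $H_t(w)\ge\bM H-\delta$.

(ii) If $\Theta_r<z_0$ for all $r\le t$, then $\wt H_t(w)\le\bM\wt H+\delta$.
\end{lemma}

\begin{proof}
For $r<t$, let $g(r,\cdot)$ be the density of $V_{t-r}$ on $\{\tau>t-r\}$. Let $\pi_i$ be the density of $t-\tau$ on the event of exit through the side $z_i$. The function $\Psi(r,y)=\int_{-\infty}^yg(r,\cdot)$ is nondecreasing and $C^1$ in $y$, with bounded second derivative, and
\[
\partial_r\Psi+D\partial_y^2\Psi=S(r,y):=\sum_{i=0,1}\pi_i(r)\bone_{\{y>ar+z_i\}}.
\]
Enumerate the particles alive at time $0$, and then the later ones in order of birth. If $\Theta_2\le\Theta_0+3$, only the first $n_1=\lceil(2a+4)/\eps\rceil$ of them appear by time $2$. Let $W^k$ be the path of the $k$-th one, equal to $-\infty$ before birth and $+\infty$ after death. Put
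\[
\Delta^k_r=\Psi(r,W^k_r)-\Psi(0,W^k_0)-\int_0^rS(r',W^k_{r'})\,dr'.
\]
Both the first term and the sum of the other two lie in $[0,1]$, so $|\Delta^k|\le1$. A.s., no particle is at $w$, is born or dies at the fixed time $t$. Hence $\Psi(r,W^k_r)\to\bone_{\{W^k_t>w\}}$ as $r\uparrow t$, and, if $\Theta_2\le\Theta_0+3$,
\[
\eps\sum_{k\le n_1}\Delta^k_{t-}=H_t(w)-\bM H.
\]

By It\^o's formula, $\Delta^k=M^k+R^k$, where the $M^k$ are orthogonal continuous local martingales. The process $R^k$ accounts for birth, death and pushing by the wall. All of these move $W^k$ upward, so $R^k$ is nondecreasing. For $0<\lambda\le1/2$, the product $\prod_{k\le n_1}(1-\lambda\Delta^k)$ is therefore a bounded supermartingale. Since $1-x\ge e^{-x-x^2}$ for $|x|\le1/2$,
\[
E\exp\Big(-\lambda\sum_{k\le n_1}\Delta^k_{t-}\Big)\le e^{\lambda^2n_1}.
\]
Taking $\lambda=\delta/(2\eps n_1)$ proves (i).

For (ii), stop when $\Theta\ge z_0$. Until then the wall stays where $\Psi=0$, so $R^k$ consists only of the jump at death, and $|M^k|\le1$. The same argument with $\prod(1+\lambda M^k)$ gives $\eps\sum M^k_{t-}\le\delta$, outside an event of probability $e^{-c\delta^2/\eps}$. Summing over the death times $r<t$, we have
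\[
\eps\sum_kR^k_{t-}=\eps\sum_r\int_{1+K_{r-}}^\infty g(r,y)\,dy.
\]
The function $f=\wt H-H$ is convex in $y$ and constant in time between deaths. At a death, $f_{r-}(y)-f_r(y)\ge\eps\bone_{\{y\ge1+K_{r-}\}}$. Jensen's inequality between deaths shows that $\bM f-f_t(w)\ge\eps\sum_kR^k_{t-}$. So $\wt H_t(w)-\bM\wt H\le\eps\sum_kM^k_{t-}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:R}]
Let $\delta=C\sqrt{\eps L}$, with $C$ large.

\textit{Step 1. The gas stays between two waves.} We claim that, from any state at time $t$, with high probability,
\begin{equation}\label{eq:mono}
\overline\alpha_r\le\overline\alpha_t+C_1\delta,\qquad\underline\alpha_r\ge\underline\alpha_t-C_1\delta,\qquad t\le r\le t+2.
\end{equation}
Since $\Lambda=K+b$, the hypothesis $\Lambda\le\wh\Lambda$ in Lemma~\ref{lem:comp} can be replaced by $\wh K+b\le\wh\Lambda$. Indeed, the latter implies the former up to the first time when $K>\wh K$, and this is all that the proof uses. The same applies to the reversed inequalities.

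Take a free gas with $v=\ell-2\delta$ and $F(a',v)=1-\delta$. Then $|a'-a|\le C\delta$ and $U_{a',v}(v)=b+\delta$. By Lemma~\ref{lem:free}(ii), with high probability on $[t,t+2]$ we have $\wh\beta<1+\wh K$, $\wh K+b\le\wh\Lambda$ and $|\wh H-\Phi^\alpha|\le C\delta$, where $\alpha=\wh\Lambda_t-at$. Choose $\alpha=\overline\alpha_t+C\delta$, so that $H_t\le\wh H_t$. The comparison gives the first bound in \eqref{eq:mono}. The second follows in the same way from $v=\ell+2\delta$ and $F(a',v)=1+\delta$.

\textit{Step 2. The wall is often far from one of the waves.} Start at time $0$ from a fixed configuration, and let
\[
\alpha^+=\overline\alpha_0+2C_1\delta,\qquad\alpha^-=\underline\alpha_0-2C_1\delta,\qquad o=\alpha^+-\alpha^-\le3.
\]
On the event \eqref{eq:mono}, we have $\Phi^{\alpha^-}\le H\le\Phi^{\alpha^+}$ and $\alpha^-<\Theta<\alpha^+$ on $[0,2]$. One of the sets
\[
E^-=\{r\le2:\Theta_r\ge\alpha^-+o/2\},\qquad E^+=\{r\le2:\Theta_r\le\alpha^+-o/2\}
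\]
has measure at least $1$. Call it $E$. Let $\gamma=\gamma_0o$, where $\gamma_0\le\ell/6$ will be chosen later. With $E^-$ we use the strip $(\alpha^-,\alpha^-+\ell)$, and with $E^+$ the strip $(\alpha^+,\alpha^++\ell-\gamma)$. Both strips are deterministic. So, with high probability, Lemma~\ref{lem:mean} holds for both strips at all \textit{grid points} $(t,w)$. These are the points with $t\in\eps\Z\cap(0,2]$ and $w-at\in\delta\Z$, at distance at least $\delta$ from the sides.

Let $t\in\eps\Z\cap[0,2]$ maximize $|E\cap[0,t]|-t/4$. Then $t\ge1/2$, and $|E\cap[t-r,t]|\ge r/4-\eps$ for all $r\le t$. Consider a grid point $(t,w)$ at distance $d$ from the nearer side. The density of $\tau$ is at least the density for leaving, through that side, the strip of width $2d$ centered at $(t,w)$. By Girsanov's theorem and scaling, this is at least $c/d^2$ on $[d^2/16,d^2/2]$. Since $d^2\ge\delta^2\ge32\eps$, we have $|E\cap[t-d^2/2,t-d^2/16]|\ge d^2/32$. Hence
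\begin{equation}\label{eq:hit}
\bM\bone_{\{r\in E,\ r>0\}}\ge c_2>0,
\end{equation}
where $c_2$ depends only on $a$ and $\sigma$.

\textit{Step 3. The oscillation contracts.} Suppose that $E=E^-$. The function $H-\Phi^{\alpha^-}$ is nonnegative. At times $r\in E$ it is at least $o/2$ on both sides of the strip, since $H_r=\Lambda_r$ on the left side and $H_r\ge\Lambda_r-b$ on the right side. By \eqref{eq:hit} and Lemma~\ref{lem:mean}(i),
\begin{equation}\label{eq:minus}
H_t(w)\ge\Phi^{\alpha^-}_t(w)+c_2o/2-\delta
\end{equation}
at all grid points with this $t$.

Suppose instead that $E=E^+$, and consider $\Phi^{\alpha^+}-\wt H$ in the closed strip. Where $y<1+K_r$, we have $\wt H\le H+\eps$, so this difference is at least $-\eps$. Where $y\ge1+K_r$, it equals $1-x_*(y-ar-\alpha^+)-\eps\ge\gamma-\eps$. For $r\in E$, the right side of the strip lies in the second region, because $\gamma\le o/2$. The left side either lies in the second region, or has $\wt H_r\le\Lambda_r+\eps\le\Phi_r^{\alpha^+}-o/2+\eps$. So the difference is at least $\gamma-\eps$ on both sides when $r\in E$. By \eqref{eq:hit} and Lemma~\ref{lem:mean}(ii),
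\begin{equation}\label{eq:plus}
H_t(w)\le\wt H_t(w)\le\Phi^{\alpha^+}_t(w)-c_2\gamma+2\delta
\end{equation}
at all grid points with this $t$.

We extend these bounds to all $w$. Both $H_t$ and the waves are nonincreasing, and decrease by exactly $b$ in total. The wave decreases by at most $C\delta$ between consecutive grid points and to the left of the first one. To the right of the last one, it decreases by at most $C\delta$ in the case of $E^-$, and by at most $C(\delta+\gamma^2)$ in the case of $E^+$, because $u(\ell)=0$. By monotonicity, \eqref{eq:minus} extends, with these errors, to all $w$ left of the last grid point, including $w=-\infty$. The total decreases are equal, so it extends to $w=+\infty$, and then by monotonicity to the remaining $w$. The same argument, with left and right exchanged, extends \eqref{eq:plus}.

Choose $\gamma_0$ so small that $C\gamma^2\le c_2\gamma/2$. In either case we obtain $o_t\le(1-c)o+C\delta$. With high probability, \eqref{eq:mono} holds from every starting time in $\eps\Z\cap[0,2]$, and then
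\[
o_2\le(1-c)o_0+C\delta.
\]

\textit{Step 4. Conclusion.} Since $o_t\le2$ always, we can apply the last bound on $O(L)$ consecutive intervals of length $2$ ending at $t$. This gives $o_t\le C\delta$ with high probability, for each $t\ge CL$. We have $\sup|\xi_t|\le\sup|\Phi^{\Theta_t}_t-H_t|\le Co_t$, so \eqref{eq:phys} bounds the first term in the theorem. The second term is $\sup_{r\le1}|\Theta_{t+r}-\Theta_t|$, which is at most $o_t+C_1\delta$ by \eqref{eq:mono}.
\end{proof}

\section{Discussion}\label{sec:disc}

\begin{remark}
The scale $\sqrt\eps$ and the Gaussian form of the tail in Theorem~\ref{th:rate} cannot be improved. This follows from Theorem~\ref{th:clt}, since $\Xi_0(x)$ has positive variance for $x>0$.

The logarithmic waiting time is also necessary. The function $\phi_1$ is increasing on $[0,\ell]$. Redefine it to be constant on $[\ell,1]$. Then $\A f_1\ge-\lambda_1f_1+D\phi_1'(0)$ and $\phi_1(s_t)\le\phi_1(\ell)$, and the jumps of $Q^1$ are nonnegative. The calculation leading to \eqref{eq:Q} now gives $EQ^1_t\ge e^{-\lambda_1t}Q^1_0-C\eps$. If the system starts empty, then $Q^1_0=\int_0^1(f_1(x)-f_1(z_*(x)))\,dx>0$. Hence
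\[
E\sup_x|m_t(x)-m(x)|\ge ce^{-\lambda_1t}-C\eps.
\]
\end{remark}

\begin{remark}
The scale $\eps L$ in Theorem~\ref{th:local} is optimal. Cut $[\ell/4,\ell/2]$ into intervals of length $\gamma\eps L$, and consider the free gas $\mu_t^+$ in \eqref{eq:sandwich}. A given particle lies in a given interval with probability $O(\eps L)$, and these probabilities sum to at most $C\gamma L+O(1)$. For small $\gamma$, each interval is thus empty with probability at least $\sqrt\eps$. These events are negatively correlated, because the particles are independent. By Chebyshev's inequality, one of them occurs with probability tending to one. So there is an interval $I$ of length $\gamma\eps L$, bounded away from $1$, with $\bd_t(I)=0$.
\end{remark}

\begin{remark}
Some questions are not answered here. The bound for model (R) has an extra factor $\sqrt L$, which we expect to be unnecessary for convergence in probability, and we have not proved a central limit theorem for that model. Theorem~\ref{th:tag} does not cover the rods that enter before time $C_*L$, while the profile is still forming. All our arguments use the order of the rods, so they say nothing about the $d$-dimensional conjectures in \citet[Remark 4.5]{BPS}.
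\end{remark}

\end{document}
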